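\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont}
\usepackage[colorlinks=true]{hyperref}
\usepackage[parfill]{parskip}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathds{1}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Two-sided CLR estimates for the Pauli operator]{Two-sided Cwikel-Lieb-Rozenblum estimates for the Pauli operator in dimension two}
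\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the number of negative eigenvalues of the two-dimensional Pauli operator from above and from below, with constants that depend neither on the magnetic field nor on the attractive potential. The field may be rough and may change sign. Both bounds are given by the number of charges in the ground state of a classical Coulomb gas, and their prefactors can be taken arbitrarily close to one. As consequences we identify the smallest functional for which a Cwikel-Lieb-Rozenblum type inequality holds, and we obtain an explicit lower bound valid for all magnetic fields.
\end{abstract}

\maketitle

\section{\bf Introduction and main results}

\subsection{Motivation}
Let $V\geq0$, and let $N(\,\cdot\,)$ denote the number of negative eigenvalues. In dimension $d\geq 3$ the Cwikel-Lieb-Rozenblum (CLR) inequality bounds $N(-\Delta-V)$ by a multiple of $\int V^{d/2}$. By Weyl's law this is, up to a constant, the smallest homogeneous bound \cite{flw}. In the plane the inequality is false. Its known substitutes \cite{sol,shar,gn} have the form $1+G[V]$, where $G$ is homogeneous of degree one and involves Orlicz norms or logarithmic weights.

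We study the planar Pauli operator
\[
\PP=H_+\oplus H_-,\qquad H_\pm=(i\nabla+A)^2\pm B,\qquad B=\operatorname{curl}A .
\]
For fields with mild regularity and decay, Baur and Kova\v r\'ik \cite{bk} proved that
\begin{equation}\label{bk}
N(\PP-V)\leq m+C(B,p)\,\|V\|_{L^1(\R_+,L^p(\mathbb S))}+C(B)\,\big\|V\log|x|\big\|_{L^1},\qquad p>1,
\end{equation}
where $m$ depends only on the flux. This raises two questions. What is the smallest functional of $V$ that can stand on the right side? And how large is $N(\PP-V)$ for a given pair $B,V$? Inequality \eqref{bk} says little about the second question, because the constants produced by its proof grow exponentially with the field strength.

For Schr\"odinger operators such questions are approached by counting disjoint boxes on which $V$ is large \cite{fef,ks}. No local count of this kind can work for $\PP$. An arbitrarily weak potential turns all the Aharonov-Casher zero modes \cite{ac} into bound states, and fields of variable sign create in addition many exponentially small eigenvalues, whose number is governed by a non-local problem \cite{hsv}. We show that the right count is obtained if the boxes are replaced by discs and annuli which carry charges $\pm1$ and interact by Coulomb's law.

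\subsection{Assumptions and main results}
We identify $\R^2$ with $\C$ and describe the field by a real function $h$ with $\Delta h=B$. Our only assumption is that, for some $\alpha\in\R$,
\begin{equation}\label{ass}
h-\alpha\log(1+|\cdot|)\in L^\infty(\R^2).
\end{equation}
The norm of this function does not enter any estimate. The fields of \cite{bk} satisfy \eqref{ass} with $\alpha=\frac1{2\pi}\int B$, but in general $B$ need not even be a measure. As in \cite{ev,fk}, let $H(h)$ be the operator in $L^2(\R^2)$ generated by the form
\[
4\int_{\R^2}|\bar\partial(e^h\psi)|^2e^{-2h}\,dx
\]
on its maximal domain. Then $H_-=H(h)$, and $H_+$ is the complex conjugate of $H(-h)$. We assume that $V\geq0$ is bounded, has compact support and is not zero almost everywhere. Other potentials are covered by Remark \ref{rem-general}.

A \emph{ring} is a set $U=\{z:\ r\leq|z-a|<R\}$ with $0\leq r<R<\infty$; discs are included. For $t\geq1$ we write $tU=\{z:\ r/t\leq|z-a|<tR\}$. Put
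\begin{equation}\label{nu}
k=k(h)=1+\lfloor\alpha\rfloor,\qquad d\nu_+=\frac{Ve^{-2h}}{2\pi}\,dx,\qquad d\nu_-=\frac{e^{2h}}{2\pi}\,dx .
\end{equation}
An \emph{admissible family} $\U$ of order $n\geq0$ consists of
\[
M=2n+|k|
\]
rings $U_i$ and signs $e_i=\pm1$, such that the rings $2U_i$ are pairwise disjoint and $\sum e_i=k$. Its weight is
\begin{equation}\label{weight}
W(\U)=\int_{U_1\times\dots\times U_M}|D(z)|^2\prod_{i}d\nu_{e_i}(z_i),\qquad D(z)=\prod_{i<j}(z_i-z_j)^{e_ie_j}.
\end{equation}
The empty family has weight one. Thus $W(\U)$ is the Boltzmann weight of Coulomb charges $e_i$, one in each ring, in the external potential $h$. The positive charges have fugacity $V$. Let
\[
Z_n=Z_n(h,V)=\sup\{W(\U):\ \U\text{ admissible of order }n\}.
\]
We will see that $0<Z_n<\infty$ and $Z_n\to0$. Let $n$ be the largest index at which $Z_n$ is maximal. Then $\mathfrak n(h,V):=n+k_+$ is the number of positive charges in the ground state of this gas. We set
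\[
\NN(V)=\mathfrak n(h,V)+\mathfrak n(-h,V).
\]

\begin{theorem}[\bf Counting function]\label{thm-main}
There is an absolute constant $C$ such that for all $h$, all $V$ and all $\Lambda\geq2$,
\begin{equation}\label{main-1}
\Big(1-\frac{C}{\log\Lambda}\Big)\NN(V/\Lambda)\ \leq\ N(\PP-V)\ \leq\ \NN(\Lambda V)+\frac{C}{\log\Lambda}\,N(\PP-CV).
\end{equation}
Moreover, for all $\eps,s>0$ there is $\Lambda=\Lambda(\eps,s)$ such that for all $h$ and all $V$,
\begin{equation}\label{main-2}
(1-\eps)\,\NN(V/\Lambda)\ \leq\ N(\PP-V)\ \leq\ (1+\eps)\,\sup_{t\geq1}\,t^{-s}\,\NN(t\Lambda V).
\end{equation}
\end{theorem}

We deduce this from estimates on the couplings at which new eigenvalues appear. By Lemma \ref{lem-red} there are numbers $\mu_1\geq\mu_2\geq\dots\geq0$, tending to zero, such that
\begin{equation}\label{mu}
N(H(h)-\lambda V)=k_++\#\{j:\ \lambda\mu_j>1\}\qquad\forall\,\lambda>0 .
\end{equation}

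\begin{theorem}[\bf Coupling thresholds]\label{thm-prod}
There are absolute constants $C\geq1$ and $c_0\in(0,1)$ such that the following holds, with $M=2n+|k|$.
\begin{enumerate}
\item {\bf Lower bound}. For $0\leq j\leq n$,
\begin{equation}\label{prod-low}
Z_n\leq C^M\,Z_j\,\mu_{j+1}\cdots\mu_n .
\end{equation}
\item {\bf Upper bound}. If $m\geq n\geq1$ and $\mu_{m+1}<c_0\,\mu_n$, then
\begin{equation}\label{prod-up}
Z_0\,\mu_1\cdots\mu_n\leq\Big(C\,\frac{m+|k|}{M}\Big)^{M}Z_n .
\end{equation}
\end{enumerate}
\end{theorem}

By \eqref{mu}, the number of weakly coupled eigenvalues of $\PP$ is $m_0=k(h)_++k(-h)_+$, cf.~\cite{weidl}. It equals $1+\lfloor|\alpha|\rfloor$ if $\alpha\neq0$, and $2$ if $\alpha=0$. The first question above is answered by the functional
\[
G[V]=\max_\pm\ \sup_{n\geq1}\ n\,\Big(\frac{Z_n(\pm h,V)}{Z_0(\pm h,V)}\Big)^{1/n},
\]
which is homogeneous of degree one.

\begin{corollary}[\bf The optimal CLR inequality]\label{cor-clr}
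Let $G_*[V]$ be the smallest number such that $N(\PP-\lambda V)\leq m_0+\lambda\,G_*[V]$ for all $\lambda>0$. Then, with an absolute constant $C$,
\[
C^{-1-|\alpha|}\,G[V]\ \leq\ G_*[V]\ \leq\ C^{1+|\alpha|}\,G[V].
\]
\end{corollary}

The gas also yields bounds in which neither the charges nor the field appear.

\begin{corollary}[\bf A lower bound for all fields]\label{cor-para}
There is an absolute constant $C_1$ with the following property. Suppose that the discs $\B(a_l,4R_l)$, $l=1,\dots,L$, are disjoint, that $0<r_l\leq R_l/10$, and that
\begin{equation}\label{discs}
\log\frac{R_l}{r_l}\int_{\B(a_l,r_l)}V\,dx\ \geq\ C_1,\qquad l=1,\dots,L .
\end{equation}
Then $N(\PP-V)\geq L/8$ for every $h$ satisfying \eqref{ass}.
\end{corollary}

\subsection{Discussion}

\begin{remark}[\bf One-particle form]
The multiple integral \eqref{weight} factorizes. By Lemma \ref{lem-dec}, for any choice of points $w_i\in U_i$ it agrees up to a factor $C^{\pm M}$ with
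\[
|D(w)|^2\ \prod_i\int_{U_i}\prod_{j\neq i}\Big|\frac{z-w_j}{w_i-w_j}\Big|^{2e_ie_j}d\nu_{e_i}(z).
\]
So $Z_n$ is the value of a weighted Fekete problem which involves only integrals of $Ve^{-2h}$ and $e^{2h}$ over single rings.
\end{remark}

\begin{remark}[\bf Strong coupling and general potentials]\label{rem-general}
For measurable $V\geq0$ define $N(\PP-V)$ as the supremum of the dimensions of subspaces on which the form is negative. By monotone convergence it is the supremum of $N(\PP-V\id_\Omega)$ over the bounded sets $\Omega$ on which $V$ is bounded and not almost everywhere zero. Hence \eqref{main-2} gives, for every $s>0$,
\[
\sup_{\lambda\geq1}\lambda^{-s}N(\PP-\lambda V)\ \asymp\ \sup_\Omega\,\sup_{\lambda\geq1}\lambda^{-s}\NN(\lambda V\id_\Omega),
\]
with constants depending only on $s$. This is a necessary and sufficient condition for $N(\PP-\lambda V)=O(\lambda^s)$. It covers the semi-classical rate $s=1$ and the faster rates found in \cite{bl}. In the same way Corollary \ref{cor-clr} extends to all $V\geq0$, with $\sup_\Omega G[V\id_\Omega]$ in place of $G[V]$.
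\end{remark}

\begin{remark}[\bf Strong fields]
Since $\Lambda$ is independent of $h$ and $V$, both may depend on a parameter. Suppose that along such a family $N(\PP-\lambda V)/N(\PP-V)\to1$ for each fixed $\lambda$, as is typical when approximate zero modes dominate. Then \eqref{main-1} gives the exact asymptotics $\NN(V)/N(\PP-V)\to1$.
\end{remark}

\begin{remark}[\bf Paramagnetism]
A magnetic field can raise the ground state energy of $\PP-V$ \cite{as}. Corollary \ref{cor-para} shows that, up to constants, no field can remove the bound states detected by \eqref{discs}. When $V$ is constant on a square this is a bound of Vafa-Witten type \cite{vw}. The corollary allows arbitrarily concentrated wells.
\end{remark}

\begin{remark}[\bf Limitations]
We do not remove the last term in \eqref{main-1}. It is the reason for the supremum over $t$ in \eqref{main-2}, where $s$ may however be arbitrarily large. The absolute constants are effective but very large. The proof uses the factorization of $\PP$ and does not apply to $(i\nabla+A)^2$.
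\end{remark}

\subsection{Related results}
The closest work is \cite{bk}; see also \cite{fk} for Lieb-Thirring inequalities under \eqref{ass} with $|\alpha|<1$. For $B=0$, Laptev and Solomyak \cite{ls} characterized the radial potentials with $N(-\Delta-\lambda V)=O(\lambda)$. Strong field asymptotics for the number of small eigenvalues were obtained by Elton \cite{elton} and, at exponentially small energies, by Hitrik, Sj\"ostrand and Vogel \cite{hsv}; see also Berman \cite{ber}. These results concern multiples of a fixed, sufficiently regular field. We know of no earlier two-sided estimate of $N(\PP-V)$ which is uniform in $B$ and $V$.

The connection between planar Dirac operators and the two-component Coulomb gas through Cauchy's determinant is classical \cite{col,gau,cj}. The partition function of that gas is infinite, because opposite charges collapse. What we prove is that the rings provide a cut-off which is accurate uniformly in $h$ and $V$. Comparing singular values with the largest minors is the maximal volume principle of numerical linear algebra \cite{gt}. Annuli were used for eigenvalue bounds in \cite{kor,gny}, and our covering lemma is a variant of the cluster decompositions of computational geometry \cite{ck}. The only deep result we use is the solution of the Kadison-Singer problem \cite{mss}, in its higher rank form \cite{bra,bow1}. The idea of iterating it comes from \cite{nou}, and its use for selecting separated sets from \cite{bow2}.

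\subsection{Notation}
We write $\B(a,r)$ for the open disc, $|E|$ for the area of $E$, and $k_+=\max\{k,0\}$. The letters $C$ and $c$ denote positive absolute constants which may change from line to line. The $j$-th elementary symmetric function of a sequence is denoted by $\sigma_j$.

\subsection{Strategy of the proof}
In Section \ref{sec-prel} we identify the $\mu_j$ with squared singular values of the Cauchy transform from $L^2(\nu_-)$ to $L^2(\nu_+)$. The function $D$ is a minor of its kernel. In Section \ref{sec-low} an electrostatic estimate shows that charges in an admissible family decouple. This produces one test function for each ring, and hence \eqref{prod-low}.

Inequality \eqref{prod-up} is proved in Section \ref{sec-up}, in two steps. First we use the Kadison-Singer theorem to restrict $\nu_+$ and $\nu_-$ to mutually separated rings, losing only a constant factor in each of the first $n$ singular values. After this the gas no longer collapses. Then we use the repulsion of equal charges to show that half of its partition function is carried by exponentially many admissible families. The remaining statements are derived in Sections \ref{sec-count} and \ref{sec-para}.

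\section{\bf Preliminaries}\label{sec-prel}

\subsection{Passage to the Cauchy transform}
Let $\nu_\pm$ be any non-zero measures with bounded, compactly supported densities, and let $k\in\Z$. Define $K:L^2(\nu_-)\to L^2(\nu_+)$ by
\[
Kg(x)=\int\frac{g(y)}{x-y}\,d\nu_-(y).
\]
Let $\mathscr P$ be the space of holomorphic polynomials of degree less than $|k|$. For $k\geq0$ put $T=(1-\Pi)K$, where $\Pi$ is the orthogonal projection onto $\mathscr P$ in $L^2(\nu_+)$. For $k<0$ let $T$ be the restriction of $K$ to those $g$ with $\int pg\,d\nu_-=0$ for all $p\in\mathscr P$. The operator $K$ maps boundedly into $H^1$ of any disc, so its singular values are $O(j^{-1/2})$.

\begin{lemma}\label{lem-red}
Let $k$ and $\nu_\pm$ be given by \eqref{nu}, with $\nu_-$ restricted to $\B(0,R)$, and let $\mu_j^R$ be the squared singular values of $T$. As $R\to\infty$ they increase to limits $\mu_j=O(1/j)$, and \eqref{mu} holds.
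\end{lemma}

\begin{proof}
By cutting off and mollifying one sees that $e^{-h}C_0^\infty$ is a form core. So $N(H(h)-\lambda V)$ is the maximal dimension of a subspace of $C_0^\infty$ on which the form
\[
q[u]=\lambda\int V|u|^2e^{-2h}\,dx-4\int|\bar\partial u|^2e^{-2h}\,dx
\]
is positive definite. Let $\mathscr D_R$ consist of all $u\in H^1_{\rm loc}$ with $\bar\partial u=0$ outside $\B(0,R)$ and $u=O(|x|^{k-1})$ at infinity. These spaces increase, and their union contains $C_0^\infty$. For $u\in\mathscr D_R$ the function $ue^{-h}$ is bounded at infinity, because $k-1\leq\alpha$. Hence $q[\chi u]\to q[u]$ along a sequence of logarithmic cut-offs $\chi$ with $\|\nabla\chi\|_2\to0$. It follows that $N(H(h)-\lambda V)$ is the limit of the positive indices of $q$ on $\mathscr D_R$.

For $u\in\mathscr D_R$ put $g=2e^{-2h}\bar\partial u$. Then $q[u]=2\pi(\lambda\|u\|^2_{\nu_+}-\|g\|^2_{\nu_-})$, and $u-Kg$ is entire. If $k<0$, Liouville's theorem shows that $\mathscr D_R$ consists of the functions $Kg$ with $g$ in the domain of $T$. If $k\geq0$, it consists of the functions $Kg+p$ with $p\in\mathscr P$, and
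\[
\|Kg+p\|^2=\|\Pi Kg+p\|^2+\|Tg\|^2 .
\]
In both cases the positive index equals $k_++\#\{j:\lambda\mu_j^R>1\}$.

It remains to bound $\mu_j^R$ uniformly in $R$. Fix $R_0$ with $\operatorname{supp}V\subset\B(0,R_0/2)$. For $|y|>R_0$ the function $x\mapsto(x-y)^{-1}$ differs on $\operatorname{supp}V$ by $O(|y|^{-k_+-1})$ from a polynomial of degree less than $k_+$. Since $k_+>\alpha$, the region $|y|>R_0$ contributes to $T$ an operator whose Hilbert-Schmidt norm is bounded in $R$. The region $|y|\le R_0$ contributes one with singular values $O(j^{-1/2})$. Thus $\mu_j=O(1/j)$.
\end{proof}

The numbers $Z_n$ of the truncated measures also increase to $Z_n(h,V)$. It is therefore enough to prove Theorem \ref{thm-prod} for measures with bounded, compactly supported densities, with $\mu_j$ denoting the squared singular values of $T$. Exchanging $\nu_+$ with $\nu_-$ and $k$ with $-k$ does not change $Z_n$, and it replaces $T$ by minus its transpose. \emph{In Sections \ref{sec-low} and \ref{sec-up} we work with such measures and assume that $k\geq0$.}

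Denote the positive charges by $x_1,\dots,x_{n+k}$ and the negative ones by $y_1,\dots,y_n$. The Cauchy-Vandermonde identity states that
\begin{equation}\label{cauchy}
D=\pm\det\Big(1,\ x_i,\ \dots,\ x_i^{k-1},\ \frac1{x_i-y_1},\ \dots,\ \frac1{x_i-y_n}\Big)_{i=1}^{n+k}.
\end{equation}
Let $\Gamma$ be the Gram determinant of $1,\dots,x^{k-1}$ in $L^2(\nu_+)$, with $\Gamma=1$ if $k=0$. For $n=0$ we have $\Gamma=\frac1{k!}\int|D|^2d\nu_+^{\otimes k}$, and so
\begin{equation}\label{Z0}
Z_0\leq\Gamma .
\end{equation}
For the measures \eqref{nu} with $k<0$, the corresponding Gram determinant stays bounded as $R\to\infty$, since $\mathscr P\subset L^2(e^{2h}dx)$. Thus $Z_0(h,V)<\infty$ in all cases. Clearly $Z_n>0$, and \eqref{prod-low} will give $Z_n<\infty$ and $Z_n\to0$.

\subsection{Coverings}
The radii of a doubled ring have ratio at least four. Hence
\begin{equation}\label{fat}
|2U\cap\B(z,t)|\geq c\,t^2\qquad\text{for } z\in2U,\quad 0<t\leq\diam 2U .
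\end{equation}
The following lemma is proved in Appendix \ref{app-cover}.

\begin{lemma}\label{lem-cover}
Let $\rho$ be a finite, absolutely continuous measure with compact support, and let $\delta>0$. Every bounded set has a cover by at most $C(1+\rho(\C)/\delta)$ rings $U$ such that $\rho(2U)\leq\delta$ and each $2U$ meets at most $d_0$ of the other doubled rings. Here $d_0\ge1$ is an absolute integer.
\end{lemma}

Given such a cover, we fix disjoint Borel sets $\hat U\subset U$ with the same union as the rings.

\begin{lemma}\label{lem-ref}
Let $N\geq1$ rings be given. Every bounded set has a cover by at most $CN$ rings $X$ such that, for each given ring $U$ and for $t\in\{1,\sqrt2\}$,
\begin{equation}\label{ref}
2X\cap tU\neq\emptyset\quad\Longrightarrow\quad 2X\subset\sqrt2\,tU .
\end{equation}
\end{lemma}

\begin{proof}
For each given ring $\{r\leq|z-a|<R\}$ take the uniform probability measures on $\B(a,2R)$ and, if $r>0$, on $\B(a,2r)$. Let $\rho$ be the sum of all these measures. Suppose that \eqref{ref} fails. The set $2X$ is connected. So either it contains a point with $|z-a|=tR$ and has diameter at least $R/5$, or $r>0$ and it contains a point with $|z-a|=r/t$ and has diameter at least $r/5$. By \eqref{fat}, $\rho(2X)\geq c$. Now apply Lemma \ref{lem-cover} with $\delta=c/2$.
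\end{proof}

\section{\bf Lower bound on the singular values}\label{sec-low}

Fix an admissible family $\U$ of order $n$ with $W(\U)>0$, and points $w_i\in U_i$. Put
\[
F_i(\zeta)=\prod_{j\neq i}\Big(\frac{\zeta-w_j}{w_i-w_j}\Big)^{e_ie_j},\qquad
\Theta(z)=\prod_{i<j}\Big(\frac{(z_i-z_j)(w_i-w_j)}{(z_i-w_j)(w_i-z_j)}\Big)^{e_ie_j}.
\]
Then
\begin{equation}\label{factor}
D(z)=D(w)\,\Theta(z)\prod_iF_i(z_i).
\end{equation}
Although $\Theta$ has about $M^2/2$ factors, it is only exponentially large or small in $M$.

\begin{lemma}\label{lem-dec}
If $z_i\in\frac32U_i$ for all $i$, then $C^{-M}\leq|\Theta(z)|\leq C^M$.
\end{lemma}

\begin{proof}
Let $\varphi_i(\zeta)=\log|\zeta-z_i|-\log|\zeta-w_i|$, so that
\begin{equation}\label{logtheta}
\log|\Theta(z)|=\sum_{i<j}e_ie_j\big(\varphi_j(z_i)-\varphi_j(w_i)\big).
\end{equation}
Write $U_i=\{r\leq|\zeta-a|<R\}$. Fix a smooth function $\chi$ with $\chi=0$ on $[0,1.6]$ and $\chi=1$ on $[1.9,\infty]$, and set
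\[
\psi_i(\zeta)=\chi\Big(\frac{|\zeta-a|}{R}\Big)\varphi_i(\zeta)+\chi\Big(\frac{r}{|\zeta-a|}\Big)\big(\varphi_i(\zeta)-\varphi_i(a)\big).
\]
The second term is omitted if $r=0$. The function $\psi_i$ is smooth, and at infinity $\psi_i=O(|\zeta|^{-1})$ and $\nabla\psi_i=O(|\zeta|^{-2})$. Its Laplacian is supported in the two collars
\[
1.6\,R\leq|\zeta-a|\leq1.9\,R,\qquad r/1.9\leq|\zeta-a|\leq r/1.6 ,
\]
which lie in $2U_i$. It is bounded there by $CR^{-2}$ and $Cr^{-2}$ respectively. By the divergence theorem its integral over each collar is zero. The Poincar\'e inequality on the collars therefore gives
\[
\Big|\int\Psi\,\Delta\psi_i\Big|\leq C\,\|\nabla\Psi\|_{L^2(2U_i)}
\]
for all smooth $\Psi$. We take first $\Psi=\psi_i$ and then $\Psi=\sum e_i\psi_i$. Since the sets $2U_i$ are disjoint, we obtain
\begin{equation}\label{energy}
\|\nabla\psi_i\|_2^2\leq C,\qquad\Big\|\sum_ie_i\nabla\psi_i\Big\|_2^2\leq CM .
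\end{equation}

Let $i\neq j$. The function $\eta_i=\varphi_i-\psi_i$ has compact support and is constant on each component of $\C\setminus2U_i$. In particular it is constant on $2U_j$. By Green's identity,
\[
2\pi\big(\varphi_j(z_i)-\varphi_j(w_i)\big)-\int\varphi_j\,\Delta\psi_i=\int\varphi_j\,\Delta\eta_i=2\pi\big(\eta_i(z_j)-\eta_i(w_j)\big)=0 .
\]
In the first integral we may replace $\varphi_j$ by $\psi_j$, because $\eta_j$ is constant on $2U_i$. Hence $\varphi_j(z_i)-\varphi_j(w_i)=-\frac1{2\pi}\int\nabla\psi_i\cdot\nabla\psi_j$, and \eqref{logtheta} becomes
\[
4\pi\log|\Theta(z)|=\sum_i\|\nabla\psi_i\|_2^2-\Big\|\sum_ie_i\nabla\psi_i\Big\|_2^2 .
\]
The claim follows from \eqref{energy}.
\end{proof}

\begin{lemma}\label{lem-test}
There are unit vectors $f_i\in L^2(U_i,\nu_{e_i})$ such that
\[
\Big|\int D(z)\prod_if_i(z_i)\,d\nu_{e_i}(z_i)\Big|^2\geq C^{-M}\,W(\U).
\]
\end{lemma}

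\begin{proof}
Let $S$ be the supremum of the modulus of this integral over all unit vectors. The function $1/\Theta$ is holomorphic and bounded by $C^M$ in the interior of $\prod\frac32U_i$. Expand it in a Laurent series about the centres of the rings; for a disc only non-negative powers occur. By Cauchy's estimates, the term with multi-index $\gamma\in\Z^M$ is bounded on $\prod U_i$ by $C^M(2/3)^{\sum|\gamma_i|}$. These bounds add up to $(5C)^M$, and each term is a product of functions of one variable. So \eqref{factor} gives
\[
|D(w)|\prod_i\|F_i\|^2=\Big|\int_{\prod U_i}\frac{D(z)}{\Theta(z)}\prod_i\overline{F_i(z_i)}\,d\nu_{e_i}(z_i)\Big|\leq(5C)^M\,S\,\prod_i\|F_i\|,
\]
with norms taken in $L^2(U_i,\nu_{e_i})$. On the other hand, \eqref{factor} and Lemma \ref{lem-dec} show that $W(\U)\leq C^M|D(w)|^2\prod\|F_i\|^2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-prod} (1)]
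Denote the functions of Lemma \ref{lem-test} by $f_1,\dots,f_{n+k}\in L^2(\nu_+)$ and $g_1,\dots,g_n\in L^2(\nu_-)$. Their supports are disjoint, so both systems are orthonormal. Hence $Ju=(\int f_iu\,d\nu_+)_i$ defines a contraction $J:L^2(\nu_+)\to\C^{n+k}$. Consider the square matrix
\[
\mathsf A=\big(J1,\ \dots,\ Jx^{k-1},\ JKg_1,\ \dots,\ JKg_n\big).
\]
By \eqref{cauchy} and multilinearity, $\pm\det\mathsf A$ is the integral in Lemma \ref{lem-test}.

Let $\Gamma_J$ be the Gram determinant of the first $k$ columns. Let $\tau_1\geq\dots\geq\tau_n$ be the squared singular values of $JK$, restricted to the span of the $g_i$ and followed by the projection onto $(J\mathscr P)^\perp$. Then
\[
\Gamma_J\,\tau_1\cdots\tau_n=|\det\mathsf A|^2\geq C^{-M}W(\U).
\]
Since $\dist(JKg,J\mathscr P)\leq\dist(Kg,\mathscr P)=\|Tg\|$, we have $\tau_i\leq\mu_i$.

By the Cauchy-Binet formula, $\Gamma_J\,\sigma_j(\tau)$ is the sum of the squared moduli of those minors of $\mathsf A$ of size $j+k$ which use the first $k$ columns. There are at most $2^M$ of them. Each is an integral as in Lemma \ref{lem-test} over an admissible subfamily of order $j$, so by the Schwarz inequality its squared modulus is at most $Z_j$. Thus $\Gamma_J\,\tau_1\cdots\tau_j\leq2^MZ_j$, and
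\[
W(\U)\leq(2C)^M\,Z_j\,\mu_{j+1}\cdots\mu_n .
\]
Taking the supremum over $\U$ proves \eqref{prod-low}.
\end{proof}

\section{\bf Upper bound on the singular values}\label{sec-up}

Let $b=4^{-2d_0}$, with $d_0$ from Lemma \ref{lem-cover}, and put $c_0=b^2/4$. Throughout this section $m\geq n\geq1$ and $\mu_{m+1}<c_0\mu_n$. We first separate the charges of opposite sign.

\begin{proposition}\label{prop-opp}
There is a family $\mathcal E=\mathcal E_+\sqcup\mathcal E_-$ of at most $C(m+k)$ rings with pairwise disjoint doubles which has the following property. Let $E_\pm$ be the union of the rings in $\mathcal E_\pm$, and let $\Gamma'$, $T'$, $\mu_j'$ correspond to the measures $\nu'_\pm=\id_{E_\pm}\nu_\pm$. Then
\[
\Gamma'\geq b^k\,\Gamma,\qquad\mu_j'\geq c_0\,\mu_j\quad\text{for } j=1,\dots,n .
\]
\end{proposition}

\begin{proof}
Let $\mathscr Y_j\subset L^2(\nu_-)$ be the span of the first $j$ eigenvectors of $T^*T$. Put $\mathscr Y=\mathscr Y_m$ and $\mathscr X=\mathscr P+T\mathscr Y\subset L^2(\nu_+)$, and let $Q$ and $P$ be the orthogonal projections onto $\mathscr Y$ and $\mathscr X$. For a Borel set $E$ define an operator on $\mathscr X\oplus\mathscr Y$ by
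\[
A(E)=P\id_EP\oplus Q\id_EQ .
\]
The measure $\rho(E)=\tr A(E)$ has mass at most $2m+k$. We cover the supports of $\nu_\pm$ by Lemma \ref{lem-cover} with $\delta=b/100$. This gives at most $C(m+k)$ rings, and the operators $A_U=A(\hat U)$ satisfy $\sum A_U=I$ and $\tr A_U\leq\delta$.

Join two rings by an edge if their doubles meet. This graph has degree at most $d_0$, so greedy colouring splits its edges into $2d_0-1$ matchings. We treat the matchings one after another. At each step we apply Lemma \ref{lem-half} to the remaining rings, paired by the remaining edges of the current matching, and discard one of the two parts. After the last step no edge is left, and the remaining operators add up to at least $4b\,I$. One more application of Lemma \ref{lem-half} splits the remaining rings into $\mathcal E_+$ and $\mathcal E_-$, each with sum at least $b\,I$. Consequently
\begin{equation}\label{frame}
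\|\id_{E_+}u\|^2\geq b\,\|u\|^2\quad(u\in\mathscr X),\qquad\|\id_{E_-}g\|^2\geq b\,\|g\|^2\quad(g\in\mathscr Y).
\end{equation}
The first inequality implies $\Gamma'\geq b^k\Gamma$.

For $g\in\mathscr Y_n$ set $\tilde g=\id_{E_-}(Q\id_{E_-}Q)^{-1}g$, the inverse being taken in $\mathscr Y$. Then $Q\tilde g=g$ and $\|\tilde g\|^2\leq\|g\|^2/b$. For $p\in\mathscr P$ we write
\[
K\tilde g+p=(Tg+p')+T(\tilde g-g),\qquad p'=p+\Pi K\tilde g\in\mathscr P .
\]
Here $Tg+p'\in\mathscr X$, $Tg\perp p'$ and $\tilde g-g=(1-Q)\tilde g$. By \eqref{frame},
\[
\|\id_{E_+}(K\tilde g+p)\|\geq\sqrt b\,\|Tg\|-\sqrt{\mu_{m+1}/b}\;\|g\|\geq\tfrac12\sqrt b\,\|Tg\| .
\]
The last step uses $\mu_{m+1}\|g\|^2\leq c_0\mu_n\|g\|^2\leq c_0\|Tg\|^2$. Minimizing over $p$, we find for $j\leq n$ and $g\in\mathscr Y_j$ that
\[
\|T'\tilde g\|^2\geq\tfrac b4\,\mu_j\|g\|^2\geq c_0\,\mu_j\|\tilde g\|^2 .
\]
The map $g\mapsto\tilde g$ is linear and injective, so the max-min principle gives $\mu_j'\geq c_0\mu_j$.
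\end{proof}

Next we separate the charges of equal sign.

\begin{proposition}\label{prop-eq}
In the situation of Proposition \ref{prop-opp}, let $L\geq\max\{M,\#\mathcal E\}$. Then
\[
\Gamma'\,\sigma_n(\mu')\leq(CL/M)^M\,Z_n .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the Gibbs measure.} The sets $E_\pm$ are at positive distance, so $T'$ is Hilbert-Schmidt. Write its kernel as $\sum_{j\geq1}\sqrt{\mu'_j}\,u_j(x)v_j(y)$ with orthonormal systems $(u_j)$ and $(v_j)$. Let $u_j$, $j\in S_0=\{1-k,\dots,0\}$, be an orthonormal basis of $\mathscr P$ in $L^2(\nu'_+)$. The kernel differs from $(x-y)^{-1}$ by an element of $\mathscr P$ in the variable $x$. Column operations in \eqref{cauchy} and the Cauchy-Binet formula therefore give, up to a constant of modulus one,
\[
D=\sqrt{\Gamma'}\sum_{\#S=n}\Big(\prod_{j\in S}\mu_j'\Big)^{1/2}\det\big(u_j(x_i)\big)_{j\in S_0\cup S}\ \det\big(v_j(y_i)\big)_{j\in S},
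\]
where $S$ runs over sets of positive integers. Determinants belonging to different sets $S$ are orthogonal, both in $x$ and in $y$. Hence
\begin{equation}\label{partition}
\mathcal Z:=\frac1{(n+k)!\,n!}\int|D|^2\prod_id\nu_+'(x_i)\prod_id\nu_-'(y_i)=\Gamma'\sigma_n(\mu').
\end{equation}
We normalize the integrand to a probability measure. The law of $x$ is then obtained by choosing $S$ with probability proportional to $\prod_{j\in S}\mu_j'$ and sampling from the squared modulus of the first determinant. The same holds for $y$ and the second determinant.

\emph{Step 2: repulsion.} Let $\rho(E)$ be the expected number of charges in $E$, so that $\rho(\C)=M$. We claim that
\begin{equation}\label{pair}
\E\,\#\{(i,j):\ i\neq j,\ e_i=e_j,\ z_i\in E,\ z_j\in E'\}\leq2\rho(E)\rho(E').
\end{equation}
Given $S$, the one-particle density of the positive charges is $\sum|u_j(x)|^2$, and their two-particle density is
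\[
\sum_{i<j}|u_i(x)u_j(x')-u_j(x)u_i(x')|^2\leq2\sum_{i\neq j}|u_i(x)|^2|u_j(x')|^2 .
\]
All indices run over $S_0\cup S$. For distinct $i,j\geq1$ we have $\Pr(i,j\in S)\leq\Pr(i\in S)\Pr(j\in S)$. Indeed, after expansion this is Newton's inequality $\sigma_{n-2}\sigma_n\leq\sigma_{n-1}^2$ for the sequence $\mu'$ with its $i$-th and $j$-th entries removed. Averaging over $S$, and arguing in the same way for the negative charges, proves \eqref{pair}.

\emph{Step 3: records.} For $l\geq1$, Lemma \ref{lem-cover} gives a cover $\U_l$ of $E_+\cup E_-$ by at most $C2^lM$ rings with $\rho(2U)\leq2^{-l}$. Let $U^l(z)$ be the ring of $\U_l$ with $z\in\hat U$. The \emph{level} $l_i$ of the charge $z_i$ is the least $l$ for which $2U^l(z_i)$ contains no other charge of the same sign. By \eqref{pair},
\[
\E\,\#\{i:\ l_i>l\}\leq2\sum_{U\in\U_l}\rho(\hat U)\rho(2U)\leq2^{1-l}M .
\]
Thus $\E\sum l_i\leq3M$. Call a configuration \emph{good} if $\sum l_i\leq6M$. By Markov's inequality the good configurations have probability at least $1/2$.

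The \emph{record} of a good configuration consists of two sets: the set of pairs $(l_i,U^{l_i}(z_i))$, and the set of rings of $\mathcal E$ that contain a charge. If we give each pair $(l,U)$ the weight $4^{-l}$, the product of the weights in the first set is at least $4^{-6M}$. So the number of possible first sets is at most
\[
4^{6M}\prod_{l\geq1}(1+4^{-l})^{C2^lM}\leq C^M .
\]
The second set has at most $M$ elements and can be chosen in at most $(eL/M)^M$ ways. Hence there are at most $(CL/M)^M$ records.

\emph{Step 4: admissible families.} A record contains at most $2M$ rings. For each record fix a cover of $E_+\cup E_-$ by at most $CM$ rings, as in Lemma \ref{lem-ref}. Take a good configuration with this record, and choose rings $X_i\ni z_i$ from the cover. We claim that the rings $2X_i$ are pairwise disjoint.

Let $i\neq j$. The record contains a ring $U$ with $z_i\in U$ and $z_j\notin2U$. For equal signs this is $U^{l_i}(z_i)$, and for opposite signs it is a ring of $\mathcal E$. By \eqref{ref}, $2X_i\subset\sqrt2\,U$. If $2X_j$ met $2X_i$, then \eqref{ref} would give $z_j\in 2X_j\subset2U$, which is false.

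So every good configuration has one charge, of the prescribed sign, in each ring of some admissible family taken from the cover. The cover has at most $3^{CM}$ signed subfamilies. By \eqref{partition}, the probability of lying in this way in a given admissible family is at most $Z_n/\mathcal Z$. Summing over records and families, we get $\frac12\leq(CL/M)^M\,3^{CM}\,Z_n/\mathcal Z$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-prod} (2)]
We may take $L=C(m+k)$. By \eqref{Z0} and the two propositions,
\[
Z_0\,\mu_1\cdots\mu_n\leq b^{-k}c_0^{-n}\,\Gamma'\mu_1'\cdots\mu_n'\leq C^M\,\Gamma'\sigma_n(\mu')\leq\Big(C\,\frac{m+k}M\Big)^MZ_n .\qedhere
\]
\end{proof}

\section{\bf Counting functions}\label{sec-count}

We return to the measures \eqref{nu} and to general $k$.

\begin{proof}[\bf Proof of Theorem \ref{thm-main}]
Put $\mathsf N(\lambda)=\#\{j:\lambda\mu_j>1\}$, and let $\mathsf n(\lambda)$ be the largest maximizer of $\lambda^nZ_n$. Then
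\[
N(H(h)-\lambda V)=k_++\mathsf N(\lambda),\qquad\mathfrak n(h,\lambda V)=k_++\mathsf n(\lambda).
\]
First let $n=\mathsf n(1)$ and $j=\mathsf N(\Lambda)$. If $j<n$, then \eqref{prod-low} gives $Z_j\leq Z_n\leq C^M\Lambda^{j-n}Z_j$. So in any case
\begin{equation}\label{c1}
\mathsf n(1)\leq\mathsf N(\Lambda)+\frac{C}{\log\Lambda}\big(\mathsf n(1)+|k|\big).
\end{equation}
Next let $n=\mathsf N(1)$, $j=\mathsf n(\Lambda)$ and $m=\mathsf N(1/c_0)$. Suppose that $j<n$. Then $\mu_n>1$ and $\mu_{m+1}\leq c_0<c_0\mu_n$. Both parts of Theorem \ref{thm-prod} and the bound $(x/M)^M\leq e^x$ yield
\[
\Lambda^{n-j}Z_n\leq Z_j\leq C^MZ_0\,\mu_1\cdots\mu_j\leq C^MZ_0\,\mu_1\cdots\mu_n\leq e^{C(m+|k|)}Z_n .
\]
So in any case
\begin{equation}\label{c2}
\mathsf N(1)\leq\mathsf n(\Lambda)+\frac{C}{\log\Lambda}\big(\mathsf N(1/c_0)+|k|\big).
\end{equation}
We add these inequalities for $h$ and $-h$. Note that $|k(\pm h)|\leq m_0$, and that $\NN(\lambda V)$ and $N(\PP-\lambda V)$ are at least $m_0$ for all $\lambda>0$. Thus \eqref{c1}, applied to $V/\Lambda$, and \eqref{c2} give \eqref{main-1}.

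Let $C\geq1$ be the constant in \eqref{main-1}, and put $\eta=C/\log\Lambda$. By Lemma \ref{lem-red}, $N(\PP-\lambda V)=O(\lambda)$ for fixed $h$ and $V$. If $\eta C^{\max\{1,s\}}<1$, we may therefore iterate the upper bound and obtain
\[
N(\PP-V)\leq\sum_{l\geq0}\eta^l\,\NN(C^l\Lambda V)\leq\frac1{1-\eta C^s}\,\sup_{t\geq1}t^{-s}\NN(t\Lambda V).
\]
For large $\Lambda$ this proves \eqref{main-2}.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor-clr}]
Let $\gamma=\max_\pm\sup_nn\,\mu_n(\pm h)$. It is finite by Lemma \ref{lem-red} and positive by \eqref{prod-low}. From \eqref{mu} we get $\gamma\leq G_*[V]\leq2\gamma$. Note that $M/n\leq3+|\alpha|$ for $n\geq1$.

By \eqref{prod-low}, $Z_n/Z_0\leq C^M\gamma^n/n!$, and so $G[V]\leq C^{1+|\alpha|}\gamma$. Conversely, choose a sign and an index $n$ with $n\mu_n\geq\gamma/2$, and let $m=\lceil2n/c_0\rceil$. Then $\mu_{m+1}\leq\gamma/(m+1)<c_0\mu_n$. Now \eqref{prod-up} gives $\mu_n^n\leq C^MZ_n/Z_0$, whence $\gamma\leq C^{1+|\alpha|}G[V]$.
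\end{proof}

\section{\bf A lower bound independent of the field}\label{sec-para}

\begin{proof}[\bf Proof of Corollary \ref{cor-para}]
We show that if $L>4\NN(V)$, then the left side of \eqref{discs} is bounded by an absolute constant for some $l$. The corollary follows by applying this to $V/\Lambda$, with $\Lambda$ chosen so that $\NN(V/\Lambda)\leq2N(\PP-V)$.

For each of $h$ and $-h$ choose an admissible family of the maximizing order whose weight is at least $\frac12\max_nZ_n$. Normalize the integrands in \eqref{weight} to probability measures. Since $k(h)+k(-h)>0$, the two families have at most $2\NN(V)$ rings in total. Hence one of the given discs, say $\B(a,4R)$ with inner radius $r$, has the following property: the expected number of charges in it is less than $1/2$ for both families.

Consider the family $\U$ belonging to $h$, and let $n$ be its order. The event $\Omega$ that $\B(a,4R)$ contains no charge has probability at least $1/2$. In particular no ring $U_i$ is contained in this disc. By \eqref{fat} and disjointness, at most $C$ of the sets $2U_i$ meet $U_0=\B(a,2R)$. For each of them apply Lemma \ref{lem-ref} to the pair $U_i,U_0$. It covers $U_i\setminus\B(a,4R)$ by at most $C$ rings $X$ with $2X\subset2U_i\setminus U_0$.

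Thus $\Omega$ is covered by the product sets of at most $C$ admissible families whose doubled rings avoid $U_0$. To each of these families we can add the positive ring $U'=\B(a,r)$ and the negative ring $U''=\{4r\leq|z-a|<R\}$. New charges at $x\in U'$ and $y\in U''$ multiply $|D(z)|$ by $|F_z(x)|/(|F_z(y)|\,|x-y|)$, where $F_z(\zeta)=\prod(\zeta-z_i)^{e_i}$. Put
\[
I_h(F)=\int_{U'}\int_{U''}\frac{V(x)\,e^{2h(y)-2h(x)}\,|F(x)|^2}{|x-y|^2\,|F(y)|^2}\,dy\,dx .
\]
Then $W(\U)\,\E[\id_\Omega\,I_h(F_z)]\leq CZ_{n+1}\leq2C\,W(\U)$. So there is a holomorphic function $F_1$ without zeros in $\B(a,4R)$ such that $I_h(F_1)\leq C$. In the same way we find $F_2$ with $I_{-h}(F_2)\leq C$.

The Schwarz inequality now eliminates $h$. With $F=F_1F_2$,
\[
\int_{U'}V(x)\int_{U''}\frac{|F(x)|}{|F(y)|}\,\frac{dy}{|x-y|^2}\,dx\leq C .
\]
For $x\in U'$ the ring $U''$ contains $\{y:\ 5r<|y-x|<R-r\}$. Since $1/|F|$ is subharmonic, the inner integral is at least $2\pi\log\frac{R-r}{5r}\geq c\log\frac Rr$.
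\end{proof}

\appendix

\section{\bf Coverings by rings}\label{app-cover}

\begin{proof}[\bf Proof of Lemma \ref{lem-cover}]
\emph{Step 1: a finite set.} Let $\eps=\delta/100$. Start from a generation of dyadic squares which all have mass less than $\eps$, and pass to larger and larger generations. Select a square if its part not covered by previously selected squares has mass at least $\eps$. At most $\rho(\C)/\eps$ squares are selected. In every dyadic square, the part not covered by selected squares contained in it has mass less than $\eps$.

Let $\mathcal A$ consist of the origin and the corners of the selected squares. Then
\begin{equation}\label{net}
\mathcal A\cap\B(a,2t)\subset\{|z-a|\leq s\}\quad\Longrightarrow\quad\rho(\{s<|z-a|<t\})\leq\delta .
\end{equation}
Indeed, $\B(a,t)$ is covered by at most $100$ dyadic squares with side in $(t/4,t/2]$ whose closures lie in $\B(a,2t)$. By convexity, every selected square inside one of them lies in $\{|z-a|\leq s\}$.

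\emph{Step 2: necks.} For non-empty $S\subset\mathcal A$ let $s_S=\diam S$ and $g_S=\dist(S,\mathcal A\setminus S)$, with $g_{\mathcal A}=\infty$. Call $S$ a \emph{cluster} if $g_S>100s_S$. Two clusters are disjoint or nested, so there are at most $2\#\mathcal A$ of them. Choose $a_S\in S$ and define the \emph{neck}
\[
N_S=\{10s_S\leq|z-a_S|<g_S/10\}.
\]
By \eqref{net}, $\rho(2N_S)\leq\delta$. The sets $2N_S$ are pairwise disjoint. For disjoint clusters this follows from $|a_S-a_{S'}|\geq\max\{g_S,g_{S'}\}$, and for $S\subsetneq S'$ from $g_S\leq s_{S'}$.

\emph{Step 3: discs.} Let $\Sigma$ be the complement of the union of the necks, and let $d(z)=\dist(z,\mathcal A)$. Singletons are clusters, so $d>0$ on $\Sigma$. Let $z\in\Sigma$, $d=d(z)$, and let $a\in\mathcal A$ be a point nearest to $z$. There is $a'\in\mathcal A$ with
\[
d/100\leq|a-a'|\leq100\,d ,
\]
since otherwise $\mathcal A\cap\B(a,d/100)$ would be a cluster whose neck contains $z$.

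Enumerate $\mathcal A$ so that each $a_i$ is farthest from $\{a_1,\dots,a_{i-1}\}$, and call this distance $t_i$, with $t_1=\infty$. The $t_i$ do not increase, and every point of $\mathcal A$ is at distance less than $t$ from $\{a_i:t_i\geq t\}$. For $t=d/300$ the points $a$ and $a'$ are approximated in this way by two different points. The later one, $a_i$, satisfies
\[
d/300\leq t_i\leq101\,d,\qquad|z-a_i|\leq102\,d .
\]
By comparison of areas, a given index $i$ can arise from only boundedly many disjoint discs $\B(z,d(z)/100)$. So every disjoint family of such discs with centres in $\Sigma$ has at most $C\#\mathcal A$ members. Take a maximal family. As $d$ is $1$-Lipschitz, the discs $U_z=\B(z,d(z)/10)$ with the same centres cover $\Sigma$. By \eqref{net}, $\rho(2U_z)\leq\delta$.

\emph{Step 4: intersections.} Discs $2U_z$ which meet have comparable radii, so each meets boundedly many others. Suppose that $w\in2U_z\cap2N_S$. Then
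\[
\tfrac45|w-a_S|\leq d(w)\leq|w-a_S|,\qquad\tfrac45d(z)\leq d(w)\leq\tfrac65d(z),
\]
and hence $|z-w|\leq|w-a_S|/4$. Since $z\notin N_S$, both $d(z)$ and $|z-a_S|$ are comparable to $s_S$, or both are comparable to $g_S$. Therefore each $2N_S$ meets boundedly many discs $2U_z$. Conversely, the sets $2N_S$ which meet a given $2U_z$ are disjoint and have diameter at least $c\,d(z)$. By \eqref{fat} their number is bounded.

The necks and the discs $U_z$ cover the plane. To finish, cut off the unbounded neck $N_{\mathcal A}$ outside the set to be covered.
\end{proof}

\section{\bf Splitting sums of positive matrices}

The next theorem is due to Marcus, Spielman and Srivastava \cite{mss} for matrices of rank one. The extension to arbitrary rank was announced by M.~Cohen and is proved in \cite[Thm.~6.1]{bra} and \cite[Thm.~2.1]{bow1}.

\begin{theorem}\label{thm-mss}
Let $\Xi_1,\dots,\Xi_N$ be independent random positive semi-definite matrices, each taking finitely many values. If $\sum\E\,\Xi_i=I$ and $\E\tr\Xi_i\leq\eps$ for all $i$, then $\|\sum\Xi_i\|\leq(1+\sqrt\eps)^2$ with positive probability.
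\end{theorem}

We need the following selector form, cf.~\cite{bow2}.

\begin{lemma}\label{lem-half}
Let $(A_U)$ be a finite family of positive semi-definite matrices with $\tr A_U\leq\delta$ and $S:=\sum A_U\geq100\,\delta I$, where $\delta>0$. Given any disjoint pairs of indices, the index set can be split into two parts such that every pair is separated and the sum over each part is at least $S/4$.
\end{lemma}

\begin{proof}
Pair each unpaired index with a zero matrix, and put $\tilde A_U=S^{-1/2}A_US^{-1/2}$. For each pair $\{U,U'\}$ let $\Xi$ equal $2\tilde A_U\oplus2\tilde A_{U'}$ or $2\tilde A_{U'}\oplus2\tilde A_U$, independently and with equal probabilities. Theorem \ref{thm-mss} applies with $\eps=1/25$. It gives a splitting in which the sum of the $\tilde A_U$ over either part is at most $\frac{18}{25}I$. The two sums add up to $I$, so each is at least $\frac7{25}I$.
\end{proof}

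\end{document}
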